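\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact thresholds for domain formation and bistability of a spinor
Bose-Einstein condensate in an optical cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean-field ground state of a ferromagnetic spin-1 condensate of zero
magnetization in a driven ring cavity, without the single-mode approximation.
For a homogeneous condensate of any shape and interaction strength, we prove that
spin domains form if and only if both the light shift and $2|c_2|n$ exceed the lowest
kinetic excitation energy. For a large condensate of radius $R$ in a one-dimensional
harmonic trap, we prove that linear stability is the exact criterion, and that the
critical light shift approaches $\lambda_*\hbar^2/2m_aR^2$ with $4.60<\lambda_*<4.63$.
For a long box, we find in closed form the range of pump strengths that gives a
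first-order transition. It is set by the finite-size gap and lies far below the
single-mode threshold for bistability.
\end{abstract}

\maketitle

\section{Introduction}

The magnetic order of a spinor Bose-Einstein condensate results from a competition
among spin-exchange collisions, Zeeman shifts and kinetic energy \cite{review}.
It is often studied in the single-mode approximation (SMA), in which all spin
components share one spatial profile. For ferromagnetic interactions and no quadratic
Zeeman shift, the SMA gives the exact mean-field ground state \cite{yi,lin}, a result
recently extended to arbitrary integer spin \cite{wei}.

A negative quadratic shift leads to a different situation. At fixed magnetization, an
infinite ferromagnetic condensate separates into oppositely magnetized domains
\cite{kawaguchi}. Chern, Chou and Shieh established this rigorously in the
Thomas-Fermi and sharp-interface limits \cite{chern}, and Takeuchi studied the
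structure of the walls \cite{takeuchi}. Approximate phase boundaries in a trap have
been obtained variationally \cite{satapathy}. In a finite system, kinetic energy
opposes separation. For binary mixtures, Wen \textit{et al.} proved that the mixed
state survives some distance past the bulk threshold, and estimated its end point
numerically and variationally \cite{wen}.

An optical cavity supplies a quadratic shift that depends on the atomic state, which
makes the condensate bistable within the SMA \cite{zhou09}. Zhou \textit{et al.}
\cite{zhou10} found numerically that a ferromagnetic condensate in such a cavity can
also have a ground state with spin domains. They estimated the onset by comparing an
unstable wavelength with the size of the cloud.

The works above do not determine where the global energy minimum of a finite spin-1
condensate acquires domains. A Bogoliubov analysis cannot settle this, because a
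distant state may have lower energy while the state without domains is still locally
stable. Here we exclude that possibility and obtain sharp thresholds. We then show how
domains change the first-order transition of Ref.~\cite{zhou10}.

Section II defines the model. Section III compares the best state without domains with
all other states, in an arbitrary trap. Section IV contains the three main results,
and Sec.~V concludes. Two appendices supply the technical parts of the proofs.

\section{Model}

We use the model of Ref.~\cite{zhou10}, in units where $\hbar^2/2m_a=1$. The
condensate has $N$ atoms, order parameters $\psi_\pm,\psi_0$ and total density $n$.
Its collision constants satisfy
\[
s\equiv-c_2>0,\qquad g\equiv c_0+c_2>0 .
\]
The dimension is at most three. The atoms are held either by a continuous potential
$V$ that grows to infinity, or in a bounded connected container with $V=0$ and Neumann
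or periodic boundary conditions.

The cavity shifts the $m=\pm1$ levels by $U_0<0$ per photon. Up to a constant, this
raises the $m=0$ level. After adiabatic elimination of the field, that light shift is
\begin{equation}
h(\rho_0)=\frac{h_m}{1+(\bar U\rho_0-\Delta)^2},\qquad
h_m=\hbar|U_0|\eta^2,\quad \bar U=\frac{N|U_0|}{\kappa},\quad
\Delta=\bar\delta_c+\bar U .
\label{shift}
\end{equation}
Here $\rho_0=N^{-1}\int|\psi_0|^2$, $\kappa$ is the cavity decay rate,
$\bar\delta_c$ is the pump detuning in units of $\kappa$, and $\eta^2$ is the photon
number on resonance.

For a fixed shift $h\ge0$, the energy is
\begin{equation}
\mathcal E_h=\int\Big[\sum_\alpha|\nabla\psi_\alpha|^2+Vn+\frac g2n^2
+\frac s2|2\psi_+\psi_--\psi_0^2|^2+h|\psi_0|^2\Big].
\end{equation}
With the cavity, the equations of motion are generated by
\begin{equation}
\mathcal F=\mathcal E_0+NG(\rho_0),\qquad G(\rho_0)=\int_0^{\rho_0}h(\rho)\,d\rho .
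\end{equation}
A \emph{ground state} is a minimizer of $\mathcal F$ at fixed $N$ and zero total
magnetization. Minimizers of $\mathcal E_h$ are taken under the same constraints. Both
exist by the usual compactness argument. Uniqueness will always refer to the three
densities.

Replacing each $\psi_\alpha$ by its modulus preserves the constraints and does not
raise the energy. We therefore use the real fields
\[
u=\frac{|\psi_+|+|\psi_-|}{\sqrt2},\qquad v=\frac{|\psi_+|-|\psi_-|}{\sqrt2},
\qquad w=|\psi_0| ,
\]
for which $u\ge|v|$ and
\begin{equation}
n=u^2+v^2+w^2,\qquad A\equiv2|\psi_+\psi_-|-|\psi_0|^2=u^2-v^2-w^2 .
\end{equation}
Conversely, any real triple defines a trial spinor $\psi_\pm=(u\pm v)/\sqrt2$,
$\psi_0=w$.

The magnetization density is $2uv$, so zero magnetization means
$\langle u,v\rangle=0$ in the $L^2$ inner product. We call a state \emph{symmetric}
if $v\equiv0$. Otherwise the magnetization density takes both signs, and we say that
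the state has \emph{domains}.

\section{Equilibrium without domains}

\subsection{The symmetric state}

For $v=0$, the energy $\mathcal E_h$ is strictly convex in the densities $(u^2,w^2)$,
by the convexity argument familiar from scalar condensates \cite{lsy}. It has a unique
nonnegative minimizer $(u_h,w_h)$, which we call the symmetric state at $h$.
Replacing this pair by its pointwise maximum and minimum cannot raise the energy.
Hence $u_h\ge w_h$, and $u_h>0$. By uniqueness, its population
$\rho_s(h)=N^{-1}\int w_h^2$ is continuous in $h$, and $\rho_s(0)=1/2$.

With $\mu$ its chemical potential, define
\begin{equation}
H_u=-\nabla^2+V+gn_h+sA_h-\mu,\qquad W=2sA_h\ge0,\qquad H_w=H_u-W+h .
\end{equation}
The stationary equations are $H_uu_h=0$ and $H_ww_h=0$. Completing the squares in $n$
and $A$ gives, for every real triple with $\int n=N$,
\begin{align}
\mathcal E_h[u,v,w]-\mathcal E_h[u_h,0,w_h]
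&=\langle u,H_uu\rangle+\langle v,(H_u-W)v\rangle+\langle w,H_ww\rangle+Q,
\label{identity}\\
Q&=\frac g2\|n-n_h\|^2+\frac s2\|A-A_h\|^2 .\nonumber
\end{align}

The operator $H_u$ is nonnegative because it has a positive zero mode. We denote its
spectral gap by $\gamma$. The same reasoning gives $H_w\ge0$ if $w_h\not\equiv0$.
If $w_h\equiv0$, then $H_w\ge0$ follows from Eq.~(\ref{identity}) by transferring a
small number of atoms to $w$.

\subsection{Global stability}

Only the $v$ term of Eq.~(\ref{identity}) can be negative. The magnetization
constraint controls it as follows. Let $P$ project onto $u_h$, so that
$H_u\ge\gamma(1-P)$. Since $u\perp v$ and $\|u\|\ge\|v\|$, Bessel's inequality gives
$\|Pu\|^2+\|Pv\|^2\le\|u\|^2$. Therefore
\begin{equation}
\langle u,H_uu\rangle+\langle v,H_uv\rangle\ge\gamma\|v\|^2 .
\label{fan}
\end{equation}
This is a weighted form of Fan's principle for sums of eigenvalues \cite{fan}. It
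holds for configurations of any amplitude. We now derive four facts that are valid in
every trap.

(i) \emph{If $W\le\gamma$ everywhere, the symmetric state is the unique minimizer of
$\mathcal E_h$.}

By Eq.~(\ref{fan}), the right side of Eq.~(\ref{identity}) is at least
$\langle w,H_ww\rangle+Q$. Both terms must vanish at a minimizer. From $Q=0$ we get
$u=u_h$ and $v^2+w^2=w_h^2$, which suffices if $w_h\equiv0$. Otherwise $w$ is a multiple
of $w_h>0$, and so is $|v|$. A function $v$ of finite kinetic energy with this modulus
has one sign. Since $v\perp u_h$, it vanishes.

(ii) \emph{If $\langle f,(H_u-W)f\rangle<0$ for some $f\perp u_h$, every minimizer of
$\mathcal E_h$ has domains.}

Take $v=\tau f$, and multiply $u_h$ and $w_h$ by a common factor to restore $N$.
The energy change is $\tau^2\langle f,(H_u-W)f\rangle+O(\tau^4)$, which is negative
for small $\tau$.

(iii) \emph{A symmetric ground state of the cavity system is the symmetric state at
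$h=h(\rho_0)$, and it admits no function $f$ as in (ii).}

With this $h$, the difference $\mathcal F-\mathcal E_h$ is stationary at the given
$\rho_0$. If the state differed from $(u_h,w_h)$, interpolating the densities linearly
toward $(u_h^2,w_h^2)$ would lower $\mathcal F$ at first order, by convexity. The
variation in (ii) changes $\rho_0$ by $O(\tau^2)$, so it has the same leading effect on
$\mathcal F$ as on $\mathcal E_h$.

(iv) \emph{Suppose the symmetric state is the unique minimizer of $\mathcal E_h$ for
all $h\le h_1$, and let $\rho_1=\rho_s(h_1)$. Then every ground state with
$\rho_0\ge\rho_1$ is symmetric. If also $h(\rho)\le h_1$ for $0\le\rho\le\rho_1$,
every ground state is symmetric.}

Note first that ground states always have $\rho_0\le1/2$. Indeed, $G$ is increasing,
and (i) applies at $h=0$, where $W=0$. Each $\rho_0\in[\rho_1,1/2]$ equals $\rho_s(h)$
for some $h\le h_1$. The symmetric state at that $h$ has the lowest $\mathcal F$ among
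all states of this population, and no other state ties with it. For a state with
$\rho_0<\rho_1$, the excess of $\mathcal F$ over the symmetric state at $h_1$ is
\[
\mathcal E_{h_1}[u,v,w]-\mathcal E_{h_1}[u_{h_1},0,w_{h_1}]
+N\int_{\rho_0}^{\rho_1}[h_1-h(\rho)]\,d\rho ,
\]
which is positive under the additional assumption.

\section{Beyond the SMA}

\subsection{Domain threshold of a homogeneous condensate}

Let $V=0$, let $\bar n$ be the mean density, and let $\lambda_1$ be the lowest nonzero
eigenvalue of $-\nabla^2$ in the container. By Jensen's inequality the symmetric state
is uniform, so it coincides with the SMA state. Minimizing over constants gives
\[
W=\min(h,2s\bar n),\qquad
\rho_s(h)=\frac12-\frac{W}{4s\bar n},\qquad H_u=-\nabla^2 .
\]
Now $W$ is constant and $\gamma=\lambda_1$, so exactly one of (i) and (ii) applies.

\medskip\noindent\textbf{Result 1.} \emph{For any container and all $g,s>0$, the
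uniform state is the unique minimizer of $\mathcal E_h$ if and only if}
\begin{equation}
\min(h,\,2|c_2|\bar n)\le\lambda_1 .
\label{threshold}
\end{equation}
\emph{Otherwise every minimizer has domains. In the cavity, a ground state has domains
if and only if}
\begin{equation}
\rho_0<\rho_c\equiv\frac12-\frac{\lambda_1}{4|c_2|\bar n}.
\label{rhoc}
\end{equation}

To obtain Eq.~(\ref{rhoc}), apply (iv) with $h_1=\min(\lambda_1,2s\bar n)$. This shows
that a ground state with $\rho_0\ge\rho_c$ is symmetric. A symmetric ground state with
$\rho_0<\rho_c$ would have $W>\lambda_1$, contradicting (iii).

At fixed $h$ the transition is continuous: as $h$ decreases to the threshold,
minimizers converge to the unique minimizer there. The threshold does not depend on
$c_0$. Domains require a negative quadratic shift, but not its dependence on the atomic
state.

The critical detuning can also be made explicit. Suppose $h_m>\lambda_1$,
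$2s\bar n>\lambda_1$ and $\bar\delta_c\ge-\bar U/2$. Then $h(\rho)$ increases on
$[0,1/2]$. If $h(\rho_c)\le\lambda_1$, (iv) excludes domains. If
$h(\rho_c)>\lambda_1$, (iii) excludes a symmetric ground state with
$\rho_0\ge\rho_c$. In this range, therefore, domains form exactly when
\begin{equation}
\bar\delta_c<\sqrt{h_m/\lambda_1-1}-\bar U(1-\rho_c).
\end{equation}

It follows that the SMA ground state is exact for all cavity parameters if and only if
$2s\bar n\le\lambda_1$. For a periodic box with longest side $L$, this reads
$L\le\xi_s/\sqrt2$, where $\xi_s=2\pi\hbar/\sqrt{2m_a|c_2|\bar n}$ is the spin healing
length used in Ref.~\cite{zhou10}.

\subsection{Spin domains in a harmonic trap}

In a trap $W$ is not constant, and conditions (i) and (ii) need not cover all cases.
We close this gap for a large condensate in the one-dimensional harmonic trap of
Ref.~\cite{zhou10}.

Let $R$ be the Thomas-Fermi radius for the effective one-dimensional coupling $g$.
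Measure $z$ in units of $R$, the density in units of its Thomas-Fermi peak value, and
$h$ in units of $\hbar^2/2m_aR^2$. Then $\int n=4/3$ and
\begin{equation}
\mathcal E_h=\int\Big[u'^2+v'^2+w'^2+hw^2
+\epsilon^{-2}\Big(z^2n+\frac{n^2}2+\frac{\sigma A^2}2\Big)\Big]dz ,
\label{trap}
\end{equation}
where $\sigma=s/g$ and $\epsilon=\hbar/m_a\omega_zR^2$.

The symmetric state is even in $z$. Let $\Lambda(h)$ be the lowest eigenvalue of
$H_u-W=H_w-h$ on odd functions. Let $\lambda_*$ be the lowest positive eigenvalue of
\begin{equation}
-\big[(1-z^2)j'\big]'=\lambda(1-z^2)j,\qquad -1<z<1,
\label{spheroidal}
\end{equation}
for solutions that are bounded at the end points.

\medskip\noindent\textbf{Result 2.} \emph{For each $\sigma>0$ there is an
$\epsilon_0>0$ such that the following holds for all $\epsilon<\epsilon_0$ and
$h\ge0$. If $\Lambda(h)\ge0$, the symmetric state is the unique minimizer of
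$\mathcal E_h$. If $\Lambda(h)<0$, every minimizer has domains. As $\epsilon\to0$,
all changes between these two cases occur at $h=\lambda_*+o(1)$, with domains for
larger $h$. In physical units,}
\begin{equation}
h_c=[\lambda_*+o(1)]\frac{\hbar^2}{2m_aR^2},\qquad 4.60<\lambda_*<4.63 .
\label{hc}
\end{equation}

Write $\phi(z)=\sqrt{(1-z^2)_+/2}$. Appendix~\ref{appA} proves the bounds on
$\lambda_*$ and the following four statements. In (a)--(c), $\epsilon\to0$ with $h$
bounded.
\begin{enumerate}
\item[(a)] The functions $u_h$ and $w_h$, and the component $u$ of any minimizer,
tend to $\phi$ uniformly and in $L^2$.
\item[(b)] If $\|f\|=1$ and $\langle f,H_wf\rangle$ stays bounded, a subsequence of
$f$ converges in $L^2$ to a function $\phi j$, and
$\int\phi^2j'^2\le\liminf\langle f,H_wf\rangle$.
\item[(c)] The lowest odd eigenvalue of $H_w$ tends to $\lambda_*$. Its lowest nonzero
even eigenvalue is at least $6-o(1)$.
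\item[(d)] There is a constant $\bar h$ such that $\Lambda(h)<0$ for all $h>\bar h$
and all small $\epsilon$.
\end{enumerate}

Statements (c) and (d) locate the threshold. The case $\Lambda<0$ follows from (ii),
because odd functions are orthogonal to $u_h$. It remains to treat $\Lambda\ge0$, in
which case $h<5$ for small $\epsilon$.

Let $(u,v,w)$ be a minimizer, and split $u$ and $v$ into even and odd parts.
In Eq.~(\ref{identity}) the terms in $u_e$ and $v_o$ are nonnegative. Hence
\begin{equation}
0\ge\langle u_o,H_uu_o\rangle+\langle v_e,(H_w-h)v_e\rangle
+\langle w,H_ww\rangle+Q .
\label{parity}
\end{equation}

We first show that $u_o$ is costly:
\begin{equation}
\langle u_o,H_uu_o\rangle+Q/2\ge M_\epsilon\|u_o\|^2,\qquad M_\epsilon\to\infty .
\label{stiff}
\end{equation}
Since $u^2=(n+A)/2$ and the odd part of $u^2-u_h^2$ is $2u_eu_o$, we have
$Q\ge c_\sigma\epsilon^{-2}\|u_eu_o\|^2$ with $c_\sigma>0$. Also $H_w\le H_u+h$.
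If Eq.~(\ref{stiff}) failed along a sequence, then $f=u_o/\|u_o\|$ would satisfy the
hypothesis of (b), with $\|u_ef\|\to0$. By (a), its limit would obey $\phi^2j=0$.
This contradicts $\|\phi j\|=1$.

Next write $v_e=b\hat w+v_\perp$, where $\hat w=w_h/\|w_h\|$ and
$v_\perp\perp w_h$. By (c),
\[
\langle v_e,(H_w-h)v_e\rangle\ge-5b^2+\|v_\perp\|^2
\]
for small $\epsilon$. The constraint $\langle u,v\rangle=0$ reads
\[
b\langle u,\hat w\rangle=-\langle u-w_h,v_\perp\rangle-\langle u_o,v_o\rangle .
\]
By (a), $\langle u,\hat w\rangle\to\|\phi\|$ and $\|u-w_h\|\to0$. Thus
$b^2\le o(1)\|v_\perp\|^2+C\|u_o\|^2$, and Eq.~(\ref{parity}) becomes
\[
0\ge(M_\epsilon-5C)\|u_o\|^2+[1-o(1)]\|v_\perp\|^2+\langle w,H_ww\rangle+Q/2 .
\]
For small $\epsilon$ all four terms vanish. The equality argument in (i) then gives
$v=0$, which proves Result 2.

Facts (iii) and (iv) carry this result to the cavity. Keep $h_m$, $\bar U$ and $\Delta$
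fixed in the scaled units. For small $\epsilon$, the ground state is symmetric if
$h(\rho)<\lambda_*$ throughout $[0,1/2]$. It has domains if $h(1/2)>\lambda_*$,
because a symmetric ground state has $\rho_0\to1/2$ by (a).

The $^{87}$Rb example of Ref.~\cite{zhou10} has $R\simeq24\,\mu$m,
$|U_0|/2\pi=2.5$~Hz, $\bar U=5$ and $\eta^2=5$. The leading term of Eq.~(\ref{hc})
gives $h_c/2\pi\hbar\simeq0.47$~Hz, or about $0.19$ photons. The light shift exceeds
this value for every $\rho_0\le1/2$ when $-7.5<\bar\delta_c<0$. We thus expect domains
well below $\bar\delta_c\simeq-3.5$, where the imaginary-time calculation of
Ref.~\cite{zhou10} found them to end. This comparison uses the asymptotic formula at
$\epsilon\simeq0.008$; our proof does not give a numerical value of $\epsilon_0$.

\subsection{Bistability in the presence of domains}

Domain formation changes $\rho_0$ over a range of $h$ of order $\lambda_1$, so it
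greatly enhances the response that the cavity feeds back on. We solve this problem for
a long one-dimensional box with Neumann boundaries.

Rescale so that $L=\pi$, $\lambda_1=1$ and $\bar n=1$, and let
$T=h_m/\lambda_1$. With a bar denoting the spatial average, the energy per atom is,
up to a constant,
\begin{equation}
\overline{u'^2+v'^2+w'^2}+\frac g2\overline{(n-1)^2}+\frac s2\overline{A^2}
+G(\rho_0).
\label{box}
\end{equation}
A long box corresponds to $g,s\to\infty$, which we take at fixed $T$ and $\bar U$.
The states with $n=1$ and $A=0$ are
\begin{equation}
(u,v,w)=\frac{(1,\sin\beta,\cos\beta)}{\sqrt2},\qquad |\beta|\le\frac\pi2,\qquad
\overline{\sin\beta}=0 .
\label{rigid}
\end{equation}
Their energy $\overline{\beta'^2}/2+G(\rho_0)$ is independent of $g$ and $s$.

Comparison with these states shows that ground states have bounded kinetic energy,
and that $n-1$ and $A$ tend to zero. Along subsequences they therefore converge
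uniformly to states of the form (\ref{rigid}). By lower semicontinuity, the limits
minimize $e(\rho_0)+G(\rho_0)$, where $e(\rho_0)$ is the least value of
$\overline{\beta'^2}/2$ at the given population. This remains true if $\Delta$ varies
along a convergent sequence.

Appendix~\ref{appB} shows that $e$ is convex on $(0,1/2]$, with slope $e'=-t$ given by
\begin{equation}
t=\Big(\frac{2K}{\pi}\Big)^2,\qquad \rho_0(t)=\frac{E}{2K}.
\label{response}
\end{equation}
Here $K$ and $E$ are the complete elliptic integrals of modulus $k\in[0,1)$. It also
shows that
\begin{equation}
J(t)\equiv-2t^{3/2}\rho_0'(t)\le1,\qquad J(1)=1 .
\label{J}
\end{equation}

A minimizer of $e+G$ either has $\rho_0=1/2$ and $h(1/2)\le1$, or satisfies
$h(\rho_0)=t$. For $T\le1$, only $\rho_0=1/2$ is possible. For $T>1$, the second
condition gives two arcs,
\begin{equation}
\Delta_\pm(t)=\bar U\rho_0(t)\pm\sqrt{T/t-1},\qquad 1\le t\le T .
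\end{equation}
All candidates thus lie on one simple curve $S$ in the $(\Delta,\rho_0)$ plane. It
comes from $\Delta=-\infty$ along $\rho_0=1/2$, follows $\Delta_-$ from $t=1$ to $T$,
returns along $\Delta_+$, and leaves toward $\Delta=+\infty$ along $\rho_0=1/2$.

The detuning increases along the returning arc. On the first arc,
\begin{equation}
2t^{3/2}\frac{d\Delta_-}{dt}=\frac{T}{\sqrt{T-t}}-\bar UJ(t).
\label{fold}
\end{equation}
By Eq.~(\ref{J}), the right side is smallest at $t=1$. Hence $S$ folds back if and only
if $\bar U>T/\sqrt{T-1}$.

\medskip\noindent\textbf{Result 3.} \emph{Suppose that}
\begin{equation}
\bar U>2\qquad\text{and}\qquad
\frac{\bar U^2}2\Big(1-\sqrt{1-4/\bar U^2}\Big)<\frac{h_m}{\lambda_1}
<\frac{\bar U^2}2\Big(1+\sqrt{1-4/\bar U^2}\Big).
\label{window}
\end{equation}
\emph{Then every sufficiently long box has a first-order transition: at some detuning,
two ground states coexist whose populations $\rho_0$ differ by a positive amount
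bounded below independently of $L$. If Eq.~(\ref{window}) fails, $\rho_0$ converges to a continuous
function of the detuning, uniformly on bounded intervals.}
\medskip

Equation (\ref{window}) is the fold condition solved for $T$. Without a fold there is
exactly one candidate for each $\Delta$, which proves the second statement.

With a fold, consider an open subarc on which $d\Delta_-/dt<0$. There
\[
(e+G)''=2t^{3/2}\Big(\frac1J-\frac{\bar U\sqrt{T-t}}{T}\Big)<0,
\]
so the subarc contains no minimizer. Removing it splits $S$ into two closed pieces at a
positive distance. Take an interval $|\Delta|\le D$ containing both arcs in its
interior. For large $g,s$, each ground state in this interval lies close to one of the
pieces, and the two ends of the interval belong to different pieces. The detunings
associated with each piece form a closed set, by compactness of the ground states.
The two sets cover an interval, so they intersect. This proves the first statement.

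For $\bar U=5$, the window is approximately $1.04<h_m/\lambda_1<23.96$. In physical
units the SMA requires $h_m>(32\sqrt3/9)|c_2|\bar n/\bar U$ for bistability
\cite{zhou10}. The pump power needed in a long box is smaller by a factor of order
$(\xi_s/L)^2$.

The SMA transition itself does not survive in the ground state. For $T\ge2$, let
$\beta$ rise linearly from $-\pi/2$ to $\pi/2$ over a central interval of length
$\pi\sqrt{2/T}$. Since $G(\rho_0)\le T\rho_0$, this trial state has energy at most
$\sqrt{T/2}$. The energy (\ref{box}) of a ground state is at least
$\rho_0\min_{[0,1/2]}h$. For all $g$ and $s$, it follows that
\[
\rho_0\le\frac{1+(|\Delta|+\bar U/2)^2}{\sqrt{2T}} .
\]
At the pump strengths $h_m\sim|c_2|\bar n$ and fixed detunings where the SMA predicts a
finite jump, the true population is therefore only $O(\xi_s/L)$.

\section{Conclusion}

We have determined when the mean-field ground state of a ferromagnetic spin-1
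condensate in a cavity develops spin domains. The criterion is exact for homogeneous
condensates of every size, shape and interaction strength, and for sufficiently large
condensates in a one-dimensional harmonic trap. In both settings, no domain state
overtakes the symmetric state at fixed light shift before that state becomes linearly
unstable. These fixed-shift results also apply to a negative quadratic Zeeman shift
produced without a cavity. In a long box, cavity feedback makes the transition first
order in the explicit window (\ref{window}). For other traps, (i) and (ii) give
rigorous bounds, and it remains open whether linear stability is always the exact
criterion.

\appendix

\section{Thomas-Fermi estimates}\label{appA}

\textit{Proof of (a).} Let $n_T=2\phi^2$. At fixed atom number, Eq.~(\ref{trap}) equals
a constant plus $h\int w^2+X$, where
\[
X=\int\Big\{u'^2+v'^2+w'^2+\epsilon^{-2}\Big[\tfrac12(n-n_T)^2+(z^2-1)_+n
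+\tfrac\sigma2A^2\Big]\Big\}.
\]
Take the trial state $v=0$, $u=w\propto\min[\phi,\epsilon^{-1/3}(1-|z|)_+]$. It gives
$X\le C\ln(1/\epsilon)$ for the symmetric state and for every minimizer.

Since $u^2=(n+A)/2$, we have
$\int(u-\phi)^4\le\|u^2-\phi^2\|^2\le C\epsilon^2X$. The function $u-\phi$ is
H\"older continuous with exponent $1/2$ and constant $C\sqrt{1+X}$. Combining these
bounds gives
\[
\sup|u-\phi|^6\le C\epsilon^2X(1+X)\to0 .
\]
The term $(z^2-1)_+n$ controls the tails, so the convergence also holds in $L^2$.
The same argument applies to $w_h^2=(n_h-A_h)/2$. Multiplying the stationary equations
by $u_h,w_h$ and integrating gives, in addition, $\epsilon^2\mu\to1$.

\medskip
\textit{Proof of (b).} Write $f=w_hj_\epsilon$, so that
$\langle f,H_wf\rangle=\int w_h^2j_\epsilon'^2$. By (a), $j_\epsilon$ is bounded in
$H^1$ on compact subintervals of $(-1,1)$. A subsequence converges locally uniformly to
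some $j$, and the stated inequality follows by lower semicontinuity. We must show that
no norm is lost at the edge or outside. Fix a small $\ell>0$.

For $|z|\ge1+\ell/2$, the potential of $H_w$ is at least $\ell/2\epsilon^2$ when
$\epsilon$ is small. Choose smooth functions with $\chi^2+\tilde\chi^2=1$, where
$\chi=0$ for $|z|\le1+\ell/2$ and $\chi=1$ for $|z|\ge1+\ell$. Since $H_w\ge0$,
\[
\langle\chi f,H_w\chi f\rangle\le\langle f,H_wf\rangle
+\int(\chi'^2+\tilde\chi'^2)f^2 .
\]
Hence $\int_{|z|>1+\ell}f^2\to0$.

For the layer $I=[1-\ell,1+\ell]$, we compare $w_h$ with the positive decaying solution
of
\[
-\Phi''+[\epsilon^{-2}(z^2+\Phi^2)-\mu]\Phi=0 .
\]
It is the unique positive minimizer of the corresponding scalar functional. By
rearrangement it decreases with $|z|$, and by the maximum principle
$\Phi^2\le\epsilon^2\mu$.

The function $\zeta=\sqrt{n_h}$ satisfies
$\zeta\zeta''\ge u_hu_h''+w_hw_h''\ge[\epsilon^{-2}(z^2+\zeta^2)-\mu]\zeta^2$.
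On a maximal interval where $\zeta>\Phi$, the Wronskian $\zeta'\Phi-\zeta\Phi'$ would
increase strictly. But it is nonnegative at the left end and nonpositive at the right
end. Thus $\zeta\le\Phi$, and $r=w_h/\Phi\le1$ obeys
\[
(\Phi^2r')'=\Phi^2r\,[\epsilon^{-2}(n_h-\Phi^2-\sigma A_h)+h]\le h\Phi^2 .
\]

Beyond $1+\ell$, $\Phi$ decays at a rate at least $\sqrt\ell/\epsilon$. Therefore
$\int_z^\infty\Phi^2\le3\ell\,\Phi(z)^2$ for $z\in I$ and small $\epsilon$.
Integrating the last inequality from $z$ to infinity gives $r'\ge-3h\ell$ on $I$.
Also $r(1-\ell)\ge\phi(1-\ell)-o(1)$. For small $\ell$, and then small $\epsilon$, we
obtain $r\ge\sqrt\ell/2$ on $I$. Consequently
\[
w_h(z)^2\le\frac4\ell\,w_h(y)^2\qquad(y\le z,\ \ y,z\in I).
\]

The Cauchy-Schwarz inequality now gives, on $I$,
\[
f(z)^2\le2w_h(z)^2j_\epsilon(1-\ell)^2+16\langle f,H_wf\rangle .
\]
In the limit, $\int_Iw_h^2=O(\ell^2)$. Moreover $j(1-\ell)^2=O(\ln\ell^{-1})$, because
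$\int\phi^2j'^2$ is finite. So $\limsup\int_If^2=O(\ell)$, and the left edge is treated
in the same way. Letting $\ell\to0$ proves (b).

\medskip
\textit{Proof of (c).} In each parity sector, the eigenvalues of $H_w$ converge to those
of the quotient $\int\phi^2j'^2/\int\phi^2j^2$, that is, of Eq.~(\ref{spheroidal}).
The lower bounds follow from (b) and the min-max principle. For the upper bounds, use
$w_hj$ with $j$ Lipschitz and constant near and beyond each end point. Such $j$ are
dense in the limiting form domain.

Replacing the weight $1-z^2$ in the denominator by $1$ lowers the quotient and gives
Legendre's problem. The first nonzero even eigenvalue is thus at least $6$, and the
second odd eigenvalue is at least $12$.

The operator in Eq.~(\ref{spheroidal}) maps $j=z-z^3/3$ to $4z$. Its first two moments
in this trial state are $a_1=162/35$ and $a_2=108/5$. The Rayleigh and Temple
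\cite{temple} bounds give
\[
4.60<a_1-\frac{a_2-a_1^2}{12-a_1}\le\lambda_*\le a_1<4.63 .
\]

\medskip
\textit{Proof of (d).} Suppose $\Lambda(h)\ge0$. Testing $H_u-W$ on $zu_h$ gives
$\int Wz^2u_h^2\le\int u_h^2$. Since $W=2\sigma\epsilon^{-2}A_h$ and
$0\le A_h\le u_h^2$, this implies $\int z^2A_h^2\le C\epsilon^2$. Testing $H_u\ge0$ on
$zw_h$ gives
\[
h\int z^2w_h^2\le\int w_h^2+\int Wz^2w_h^2\le\int n_h=\frac43 .
\]
As $n_h=A_h+2w_h^2$, for any fixed $B$ we get
$\int_{|z|<B}z^2n_h\le C_B\epsilon+8/(3h)$.

On the other hand, a fixed trial state with $w=0$ shows that
$\int(z^2n_h+n_h^2)\le C$ uniformly in $h$. The atoms can therefore neither escape to
infinity nor concentrate at the origin. For a suitable $B$, the integral
$\int_{|z|<B}z^2n_h$ is bounded below by a positive constant. This bounds $h$ for small
$\epsilon$.

\section{Derivation of the response curve}\label{appB}

Fix $t>1$ and minimize $\overline{\beta'^2+t\cos^2\beta}/2$ subject to
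$\overline{\sin\beta}=0$. A small multiple of $\cos z$ has lower energy than $\beta=0$,
so minimizers are not constant. Monotone rearrangement preserves the constraint and
$\rho_0$, and does not raise the energy. We may thus take $\beta$ nondecreasing.

Folding a real-valued $\beta$ into $[-\pi/2,\pi/2]$ leaves $\sin\beta$ and $|\beta'|$
unchanged. The restriction on the range of $\beta$ is therefore immaterial, and
\[
\beta''+t\sin\beta\cos\beta=p\cos\beta,\qquad\beta'(0)=\beta'(\pi)=0,
\]
with a Lagrange multiplier $p$. A nonconstant solution cannot reach the equilibria
$\pm\pi/2$ with zero slope, so $|\beta|<\pi/2$.

Let $y=\sin\beta$ have end values $y_0\mp k$. The first integral is
\[
y'^2=t(1-y^2)[k^2-(y-y_0)^2].
\]
With $y=y_0+k\cos\theta$, the constraint becomes
$\int_0^\pi y(1-y^2)^{-1/2}d\theta=0$. The integrand is an odd increasing function of
$y$, which forces $y_0=0$. Hence
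\[
y=k\,\mathrm{sn}\big[\sqrt t\,(z-\pi/2),k\big],\qquad \pi\sqrt t/2=K .
\]
Using $\overline{\mathrm{dn}^2}=E/K$ gives Eq.~(\ref{response}).

For $t=1$, the Poincar\'e inequality for $\sin\beta$ shows that $\beta=0$ is a
minimizer. As $t$ runs from $1$ to infinity, $\rho_0(t)$ decreases continuously from
$1/2$ to $0$. So $e$ has a supporting line of slope $-t$ at each $\rho_0(t)$. It is
therefore convex, with $e'=-t$.

Finally, let $k'=\sqrt{1-k^2}$. The standard derivatives of $K$ and $E$ give
\[
J=\frac1\pi\Big(E-K\frac{dE}{dK}\Big)
=\frac1\pi\Big[E+\frac{k'^2K(K-E)}{E-k'^2K}\Big],
\]
which tends to $1$ as $k\to0$. The identity $\mathrm{dn}(x)\,\mathrm{dn}(x+K)=k'$
implies $E/K=\overline{\mathrm{dn}^2}\ge k'$. This is equivalent to
$k'(K-E)\le E-k'^2K$. Hence $J\le(E+k'K)/\pi\le2E/\pi\le1$, which is Eq.~(\ref{J}).

\end{document}
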